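\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimizers for critical Toda systems]
{Minimizers for critical Toda systems via the isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J. Li and Y. Li that the critical
$SU(3)$ Toda functional has a minimizer on every compact Riemann surface of
area $1$ with Gauss curvature less than $2\pi$. Blow-up analysis and test
functions are replaced by one scalar a priori estimate, which follows from
the isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Sigma,g)$ is a compact connected Riemann surface without
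boundary, of area $1$ and with Gauss curvature $K$. The equation
$-\Delta u=8\pi(he^u-1)$ on $\Sigma$ is critical for the Moser-Trudinger
inequality: its functional is bounded below but is not coercive.
Ding-Jost-Li-Wang \cite{DJLW} found a curvature condition under which the
infimum is attained.

The same question arises for the $SU(3)$ Toda system. Let
$$A=(a_{ij})=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}$$
be the Cartan matrix. For $M>0$ and
$u=(u_1,u_2)\in H_2:=H^{1,2}(\Sigma)\times H^{1,2}(\Sigma)$, write
$(Au)_i=\sum_ja_{ij}u_j$ and
$$\Phi_M(u)=\frac12\sum_{i,j=1}^2\int_\Sigma a_{ij}
(\nabla u_i\nabla u_j+2Mu_j)\,dV_g
-M\sum_{i=1}^2\log\int_\Sigma e^{(Au)_i}dV_g .$$
The critical points of $\Phi_M$ are the solutions of
\begin{equation}\label{toda}
-\Delta u_i=M\Big(\frac{e^{(Au)_i}}{\int_\Sigma e^{(Au)_i}dV_g}-1\Big),
\qquad i=1,2.
\end{equation}
By Jost-Wang \cite{JW}, $\Phi_M$ is bounded below exactly when $M\le4\pi$,
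and it has a minimizer when $M<4\pi$. For the critical functional
$\Phi=\Phi_{4\pi}$, Li-Li \cite{LL} proved the following theorem, of which
we give a new proof.

\begin{mainthm}
If $\max_\Sigma K<2\pi$, then $\Phi$ attains its infimum on $H_2$.
\end{mainthm}

The proof in \cite{LL} starts from the blow-up analysis of \cite{JW}. For
each of two blow-up patterns it computes a lower bound for $\Phi$, and then
constructs test functions which go below that bound. Jost-Lin-Wang
\cite{JLW} obtained the theorem, with positive prescribed functions, from
blow-up analysis and the sharp bubbling estimates of Chen-Lin \cite{CL2}.
Sun-Zhu \cite{SZ} allowed the prescribed functions to change sign, and
Luo-Sun-Wang \cite{LSW} treated the case of one critical parameter by a
flow. These two papers also use blow-up analysis and test functions.

Our proof rests instead on an estimate for a single differential inequality.

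\begin{theorem}\label{apriori}
Let $k=\max\{0,\max_\Sigma K\}$ and $2k<\rho\le8\pi$. There is a constant
$C=C(\Sigma,g,\rho)$ such that $\max_\Sigma v\le C$ for every
$v\in C^\infty(\Sigma)$ with
\begin{equation}\label{sub}
-\Delta v\le8\pi e^v-\rho,\qquad\int_\Sigma e^v\,dV_g=1 .
\end{equation}
\end{theorem}

Because $a_{12}<0$, the coupling in the Toda system has a favourable sign
and can be discarded. For a minimizer $u$ of $\Phi_M$ with $M<4\pi$, each
function $(Au)_i$, once normalized, then satisfies \eqref{sub} with
$\rho=M$. When $K<2\pi$, Theorem \ref{apriori} bounds these functions as
$M\to4\pi$, and the Main Theorem follows. Apart from standard elliptic
theory, we use only the scalar Moser-Trudinger inequality and Bol's
isoperimetric inequality.

Applying an isoperimetric inequality to the level sets of a solution of a
Liouville equation is a classical method; see Bandle \cite{Ba}, Suzuki
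\cite{Su}, Shafrir \cite{Sh} and Chen-Lin \cite{CL1}. The work closest to
ours is that of Lin-Lucia \cite{LiLu} and Lucia \cite{Lu}, who used the
isoperimetric profile of a compact surface in this way to prove uniqueness
results for mean field equations. Lemma \ref{diffineq} below is an
inequality of their type. The step which, to our knowledge, is new is Lemma
\ref{ode}: the remainder in that inequality, whose coefficient is
proportional to $\rho-2k$, by itself forces a bound on $\max v$.

Sections 2 and 3 contain known material. In Section 3 we reprove the
inequality of \cite{JW} by the duality method of Shafrir-Wolansky \cite{SW},
so that blow-up analysis is not used even indirectly. Theorem \ref{apriori}
is proved in Sections 4 and 5, and the Main Theorem in Section 6.

\section{Review of known results}

We write $|E|$ for the area of $E$. Integrals with no domain indicated are
taken over $\Sigma$ with respect to $dV_g$.

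\begin{proposition}[Moser-Trudinger inequality, \cite{F}, \cite{DJLW}]
\label{MT}
There is a constant $C$ such that
$$\log\int e^w\le\frac1{16\pi}\int|\nabla w|^2+C
\qquad\text{for all }w\in H^{1,2}(\Sigma)\text{ with }\int w=0 .$$
\end{proposition}

Together with Rellich's theorem, this shows that $w\mapsto e^w$ takes weakly
convergent sequences in $H^{1,2}$ to convergent sequences in $L^p$, for every
$p<\infty$.

\begin{proposition}[Bol's inequality, \cite{Bo}; see also
{\cite[Theorem 1]{T}}]\label{Bol}
If $D\subset\Sigma$ is a disc with smooth boundary of length $L$, and
$K\le k$ on $D$, then $L^2\ge4\pi|D|-k|D|^2$.
\end{proposition}

It is well known that the same inequality holds for sets of small area and
arbitrary topology (compare \cite{MJ}). We include the deduction.

\begin{lemma}\label{iso}
Suppose that $K\le k$ on $\Sigma$, where $0\le k\le4\pi$, and put
$I(s)=4\pi s-ks^2$. There is $s_0\in(0,\frac14]$, depending only on
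$(\Sigma,g)$, such that $L^2\ge I(|\Omega|)$ for every smoothly bounded open
set $\Omega$ with $|\Omega|\le s_0$ and boundary length $L$.
\end{lemma}

\begin{proof}
Fix $r$ smaller than the injectivity radius, and $C_0$ such that geodesic
balls of radius $l\le r$ have area at most $C_0l^2$. Choose
$s_0\le\frac14$ with $4\pi s_0\le r^2$ and $4\pi C_0s_0\le\frac12$. We may
assume $L^2<4\pi|\Omega|$, so that $L<r$. A component $\gamma_j$ of
$\partial\Omega$, of length $L_j$, lies in a geodesic ball of radius $L_j$
and bounds a disc $D_j$ in that ball. Hence
$S:=\sum_j|D_j|\le C_0L^2\le\frac12$.

The parity of $\chi_\Omega+\sum_j\chi_{D_j}$ does not change across any
$\gamma_j$, so it is constant on $\Sigma\setminus\partial\Omega$. It is
even, because $|\Omega|+S<1$. Thus $\Omega\subset\bigcup_jD_j$ and
$|\Omega|\le S$. As $I$ is increasing on $[0,\frac12]$, Proposition
\ref{Bol} gives
$$L^2\ge\sum_jL_j^2\ge4\pi S-k\sum_j|D_j|^2\ge I(S)\ge I(|\Omega|).
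\qedhere$$
\end{proof}

\section{The lower bound for the functional}

Adding constants to $u_1$ and $u_2$ does not change $\Phi_M$, so from now on
we assume $\int u_1=\int u_2=0$. Then
$$\Phi_M(u)=Q(u)-M\sum_i\log\int e^{(Au)_i},$$
where
$$Q(u)=\int\big(|\nabla u_1|^2+|\nabla u_2|^2-\nabla u_1\nabla u_2\big)
\ge\frac12\int\big(|\nabla u_1|^2+|\nabla u_2|^2\big).$$

\begin{proposition}[Jost-Wang]\label{subcrit}
The functional $\Phi$ is bounded below. For $0<M<4\pi$, $\Phi_M$ has a
minimizer, which is a smooth solution of \eqref{toda}.
\end{proposition}

\begin{proof}
By density, it suffices to bound $\Phi(u)$ for smooth $u$. Put
$f_i=e^{(Au)_i}/\int e^{(Au)_i}$ and $E_i=\int f_i\log f_i$, and solve
$$-\Delta w_i=4\pi(f_i-1),\qquad\int w_i=0 .$$
Then
$$4\pi\log\int e^{(Au)_i}=4\pi\int f_i\,(Au)_i-4\pi E_i
=\int\nabla w_i\nabla(Au)_i-4\pi E_i .$$
Completing the square, we find
\begin{align*}
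\Phi(u)&=Q(u-w)-Q(w)+4\pi(E_1+E_2)\\
&\ge\sum_i\Big(4\pi E_i-\int|\nabla w_i|^2\Big)+\int\nabla w_1\nabla w_2 .
\end{align*}
Jensen's inequality for the probability measure $f_i\,dV_g$ and Proposition
\ref{MT} give
$$\frac1{2\pi}\int|\nabla w_i|^2-E_i=\int f_i\log\frac{e^{2w_i}}{f_i}
\le\log\int e^{2w_i}\le\frac1{4\pi}\int|\nabla w_i|^2+C,$$
so each term of the sum is bounded below. The Green function of $\Sigma$ is
bounded below, so $w_2\ge-C$, and hence
$\int\nabla w_1\nabla w_2=4\pi\int f_1w_2\ge-4\pi C$. Thus $\Phi$ is bounded
below.

For $M<4\pi$, the functional
$\Phi_M=\frac M{4\pi}\Phi+(1-\frac M{4\pi})Q$ is therefore coercive. It is
weakly lower semicontinuous, so it has a minimizer. The minimizer solves
\eqref{toda}, whose right side lies in every $L^p$ with $p<\infty$, and it is
smooth by elliptic regularity.
\end{proof}

\section{A differential inequality for the mass of level sets}

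Let $k$, $\rho$ and $v$ be as in Theorem \ref{apriori}, and take $I$ and
$s_0$ from Lemma \ref{iso}. A constant $v$ must be $0$, so we assume that
$v$ is not constant. Put $T=\max v$ and $a(t)=|\{v>t\}|$. Since $\Sigma$ is
connected, $a$ is strictly decreasing on $[\min v,T]$. The decreasing
rearrangement
$$v^*(s)=\inf\{t\ge\min v:\ a(t)\le s\},\qquad 0\le s\le1,$$
is therefore continuous, and for $t\in[\min v,T]$ it satisfies
$$v^*(a(t))=t,\qquad\quad v^*(s)>t\iff s<a(t).$$
Define
$$m(s)=\int_0^se^{v^*(\sigma)}d\sigma,\qquad
J(s)=\int_0^s\sigma\,m'(\sigma)\,d\sigma .$$
The function $m$ is $C^1$, strictly increasing and concave, with $m(0)=0$
and $m'(0)=e^T$. As $v$ and $v^*$ are equimeasurable, we have $m(1)=1$ and
$m(a(t))=\int_{\{v>t\}}e^v\,dV_g$. Concavity gives $m(s)\ge s$.

\begin{lemma}\label{diffineq}
With $c=(\rho-2k)/4\pi>0$, we have
\begin{equation}\label{key}
s\,m'(s)\ge m(s)\big(1-m(s)\big)+c\,J(s)\qquad\text{for }0<s\le s_0 .
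\end{equation}
\end{lemma}

\begin{proof}
Let $t\in(\min v,T)$ be a regular value of $v$ with $a(t)\le s_0$. The
divergence theorem, \eqref{sub} and the coarea formula give
$$\int_{\{v=t\}}|\nabla v|\,dS_g\le8\pi m(a(t))-\rho\,a(t),\qquad
\int_{\{v=t\}}\frac{dS_g}{|\nabla v|}=-a'(t).$$
By Lemma \ref{iso} and the Cauchy-Schwarz inequality,
$$I(a(t))\le\big(8\pi m(a(t))-\rho\,a(t)\big)\big(-a'(t)\big).$$
Put $P=4\pi m^2-\rho J$. Then $P'=(8\pi m-\rho s)m'\ge0$, because $m\ge s$
and $\rho\le8\pi$. Multiplying the last inequality by $e^t=m'(a(t))$, we get
\begin{equation}\label{level}
e^tI(a(t))\le-\frac d{dt}P(a(t)).
\end{equation}

Fix $s\in(0,s_0]$ and let $\tau=v^*(s)$. For $t\ge\tau$ we have $a(t)\le s$,
so by Sard's theorem \eqref{level} holds for almost every $t\in(\tau,T)$.
The function $-P(a(t))$ is nondecreasing, so the integral of its derivative
is at most its increment. Hence
$$\int_\tau^Te^tI(a(t))\,dt\le P(a(\tau))\le P(s)=4\pi m(s)^2-\rho J(s).$$
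Writing $I(a(t))=\int_0^{a(t)}I'(\sigma)\,d\sigma$ and applying Fubini's
theorem, we see that the left side equals
$$\int_0^s(4\pi-2k\sigma)\big(e^{v^*(\sigma)}-e^\tau\big)\,d\sigma
=4\pi m(s)-2kJ(s)-I(s)\,m'(s).$$
Therefore $I\,m'\ge4\pi m(1-m)+(\rho-2k)J$. Since $I(s)\le4\pi s$, this
proves \eqref{key}.
\end{proof}

\section{The upper bound for subsolutions}

Without the term $cJ$, inequality \eqref{key} would be satisfied by
$m(s)=s/(s+\delta)$ for every $\delta>0$. These are the mass functions of the
standard bubbles in the plane, and for them $m'(0)=1/\delta$ is unbounded.
We now compare $m$ with one of these functions, and show that the term $cJ$
keeps $\delta$ away from $0$.

\begin{lemma}\label{ode}
Put $b=s_0/2$. Then
$$T\le1+\frac2{cb}+\log\frac1b .$$
\end{lemma}

\begin{proof}
Consider $q(s)=s(1-m(s))/m(s)$ on $(0,b]$. By \eqref{key},
$$q'=\frac{m(1-m)-sm'}{m^2}\le0 .$$
Let $\delta=q(b)$, which is positive because $m(b)<m(1)=1$. Then
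$q\ge\delta$ on $(0,b]$. Letting $s\to0$ gives $e^{-T}=1/m'(0)\ge\delta$, so
it suffices to bound $\delta$ from below.

The inequality $q\ge\delta$ can be written as
$$1-m(s)\ge\frac\delta{s+\delta}\qquad(0<s\le b),$$
with equality at $s=b$. Integrating by parts, we obtain
\begin{equation}\label{Jlow}
J(b)=\int_0^b\big(m(b)-m(s)\big)ds
\ge\int_0^b\Big(\frac\delta{s+\delta}-\frac\delta{b+\delta}\Big)ds
\ge\delta\Big(\log\frac b\delta-1\Big).
\end{equation}
On the other hand, $J$ is increasing, so \eqref{key} gives
$m'\ge cJ(b)/(2b)$ on $[b,2b]$. Hence
\begin{equation}\label{Jup}
\frac c2\,J(b)\le m(2b)-m(b)\le1-m(b)=\frac\delta{b+\delta}\le\frac\delta b .
\end{equation}
Together, \eqref{Jlow} and \eqref{Jup} give $\log(b/\delta)\le1+2/(cb)$.
Since $T\le\log(1/\delta)$, the lemma follows.
\end{proof}

The numbers $b$ and $c$ depend only on $(\Sigma,g)$ and $\rho$, so Theorem
\ref{apriori} is proved.

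\section{Proof of the main theorem}

Assume $\max_\Sigma K<2\pi$. Then $2k<4\pi$, and we fix
$\rho\in(2k,4\pi)$. For $M\in(\rho,4\pi)$, let $u^M$ be a minimizer of
$\Phi_M$ with $\int u_i^M=0$, as given by Proposition \ref{subcrit}, and set
$$v_i=(Au^M)_i-\log\int e^{(Au^M)_i},\qquad i=1,2 .$$
Then $\int e^{v_i}=1$, and \eqref{toda} reads
$-\Delta u_i^M=M(e^{v_i}-1)$. Consequently, for $\{i,j\}=\{1,2\}$,
$$-\Delta v_i=2Me^{v_i}-Me^{v_j}-M\le8\pi e^{v_i}-\rho .$$
By Theorem \ref{apriori}, $v_1$ and $v_2$ are bounded above independently of
$M$. So $\Delta u^M_i$ is bounded in $L^\infty(\Sigma)$, and $u_i^M$ is
bounded in $H^{2,p}(\Sigma)$ for every $p<\infty$. Along some sequence
$M\to4\pi$, therefore, $u^M$ converges in $C^1$ to a pair $u^0$. For every
$u\in H_2$,
$$\Phi(u^0)=\lim\Phi_M(u^M)\le\lim\Phi_M(u)=\Phi(u).$$
Thus $u^0$ minimizes $\Phi$, and the Main Theorem is proved. \qed

\begin{remark}
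The argument also gives the version with prescribed functions in \cite{JLW}.
Let $h_1,h_2$ be smooth and positive, with $\Delta\log h_i+4\pi-2K>0$ on
$\Sigma$, and replace $e^{(Au)_i}$ by $h_ie^{(Au)_i}$ in $\Phi_M$, in
\eqref{toda} and in the definition of $v_i$. This changes $\Phi_M$ by a
bounded amount, so Proposition \ref{subcrit} still holds. Choose
$\rho\in(0,4\pi)$ with $F_i:=\rho+\Delta\log h_i>2K$ for $i=1,2$. For
$M\in(\rho,4\pi)$ we then have $-\Delta v_i\le8\pi e^{v_i}-F_i$.

Since $\int F_i=\rho<8\pi$, Proposition \ref{MT} shows that
$\frac12\int|\nabla\psi|^2+\int F_i\psi-\rho\log\int e^\psi$ has a minimizer
$\psi_i$. Normalized by $\int e^{\psi_i}=1$, it is a smooth solution of
$-\Delta\psi_i=\rho e^{\psi_i}-F_i$. The metric $g_i=e^{\psi_i}g$ has area
$1$, and its curvature $K_i$ satisfies
$2K_i=\rho-e^{-\psi_i}(F_i-2K)<\rho$. Moreover, $v_i-\psi_i$ satisfies
\eqref{sub} with respect to $g_i$. Theorem \ref{apriori} bounds $v_i$ from
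above, and the proof ends as before.
\end{remark}

\end{document}
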